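\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,mathrsfs,float,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\KKK}{\mathscr{K}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{setup}[subsection]{Setup}
\newtheorem{example}[subsection]{Example}
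\newtheorem{remark}[subsection]{Remark}
\newtheorem{fact}[equation]{}

\title[Multiplicities of fibers of del Pezzo fibrations]{Multiplicities of fibers of del Pezzo fibrations with canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every component of a fiber of a del Pezzo fibration with canonical singularities has multiplicity $1$, $2$, $3$, $4$, $5$, $6$, $8$ or $9$, and that each of these values occurs. The same holds for log Calabi--Yau fibrations in rational surfaces whose vertical discrepancies are non-negative.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $f:X\to Z$ be a projective morphism with connected fibers from a complex threefold onto a smooth curve. We call $f$ a \emph{canonical del Pezzo fibration} if $X$ has canonical singularities and $-K_X$ is $f$-nef and $f$-big. Its \emph{degree} is $K_F^2$, where $F$ is a general fiber. For a point $o\in Z$ write $f^*o=\sum m_iS_i$, where the $S_i$ are distinct prime divisors. The number $m_i$ is the \emph{multiplicity} of $S_i$.

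Bounding these multiplicities is a part of the conjectures of McKernan and Shokurov on singularities of Fano fibrations. If $X$ is terminal, then $\gcd(m_i)\le 6$ by a theorem of Mori and Prokhorov \cite{MP09}. Birkar \cite[Corollary~1.3]{Bir} proved that the multiplicities of fibers of an $\epsilon$-lc Fano fibration are bounded in terms of $\epsilon$ and the dimension. His theorem does not give a value of the bound, and the problem of finding explicit constants is raised in the introductions of \cite{Bir} and \cite{Chen}. For canonical singularities, the optimal constant in relative dimension one was found by Han, Jiang, and Luo \cite{HJL}. In relative dimension two, B.~Chen's estimate for toric fibrations \cite[Theorem~1.2]{Chen} gives $m_i\le 128$ in the canonical case.

Here we determine all possible multiplicities for canonical singularities in relative dimension two.

\begin{theorem}\label{thm:main}
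Let $f:X\to Z$ be a canonical del Pezzo fibration and let $m$ be the multiplicity of a component of one of its fibers. Then $m$ and the degree of $f$ are as in Table~\ref{tab:main}. In particular, $m\le 9$ and $m\neq 7$.

Every value of $m$ in the table occurs on a $\QQ$-factorial canonical del Pezzo fibration of relative Picard number one.
\end{theorem}

\begin{table}[H]
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{14pt}
\begin{tabular}{c|c|c|c}
\hline
 & $m$ & restriction on $K_F^2$ & examples\\ \hline
$1^{\mathrm o}$ & $1,\,2,\,3,\,4,\,5,\,6$ & & \ref{ex:56}, \ref{ex:small}\\ \hline
$2^{\mathrm o}$ & $8$ & $K_F^2\equiv 0\bmod 2$ & \ref{ex:8}\\ \hline
$3^{\mathrm o}$ & $9$ & $K_F^2\equiv 0\bmod 3$ & \ref{ex:9}\\ \hline
\end{tabular}
\medskip
\caption{Multiplicities of components of fibers}\label{tab:main}
\end{table}

The list of multiplicities does not change if we allow a boundary and a base of any dimension. Bigness of $-K_X$ is not needed either. Below $a(E,X,B)$ denotes the discrepancy.

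\begin{theorem}\label{thm:pairs}
Let $f:X\to Z$ be a contraction of normal varieties whose general fiber is a rational surface. Let $B$ be an effective $\QQ$-divisor such that $(X,B)$ is log canonical and $K_X+B$ is numerically trivial over $Z$. Let $\Gamma\subset Z$ be a prime divisor. Assume that $a(E,X,B)\ge 0$ for every prime divisor $E$ over $X$, exceptional or not, whose image in $Z$ is $\Gamma$. Then over the generic point of $\Gamma$ all the coefficients of $f^*\Gamma$ belong to $\{1,2,3,4,5,6,8,9\}$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $f:X\to Z$ be a contraction of relative dimension two such that $X$ is canonical and $-K_X$ is $f$-nef and $f$-big. Then the components of fibers over codimension one points of $Z$ have multiplicity at most $9$, and this bound is optimal.
\end{corollary}

Shokurov's conjecture also concerns log canonical thresholds of fibers. We do not determine the optimal lower bound for these. By Example~\ref{ex:9} it is at most $1/9$.

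As in \cite{MP09}, we apply the Riemann--Roch formula to the multiples of a divisor $S$ such that $f^*o=mS$. At a terminal point $S$ is a multiple of $K_X$, so Reid's formula applies. This is no longer true at a canonical point. We prove instead that the Fourier coefficients of the local terms of $\chi(D)-\chi(D+K_X)$ are non-negative, and we estimate them from below by means of the following result.

\begin{theorem}\label{thm:points}
Let $X\ni P$ be a canonical threefold singularity of index $I>1$. Assume that $X=V/G$, where $V$ is a hypersurface germ and $G$ is a finite abelian group acting freely in codimension one. Then $X$ has a crepant terminal model with at least $|G|/I$ points of index $I$ over~$P$.
\end{theorem}

To prove both statements we extract crepant divisors one at a time and round the pull-backs at each step. This device is due to Kawakita \cite{Kwk}. Jiang and Liu \cite[\S4]{JL} used it to obtain a Riemann--Roch formula for canonical threefolds. Our observation is that it applies to the \emph{difference} of two rounded pull-backs as well. So the local terms form a Gram matrix whose rank can be computed.

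In Sect.~\ref{sect:pre} we collect known facts and define the local terms. Their positivity and Theorem~\ref{thm:points} are proved in Sect.~\ref{sect:local}. In Sect.~\ref{sect:formula} we derive an identity for multiple fibers, and in Sect.~\ref{sect:7} we apply it to the case $m\ge7$. The proofs of Theorems~\ref{thm:main} and~\ref{thm:pairs} are completed in Sect.~\ref{sect:proof}, and Sect.~\ref{sect:ex} contains the examples. Appendix~\ref{sect:app} proves the localization formula that we need.

\section{Preliminaries}\label{sect:pre}
\subsection{Notation and known facts}
All varieties are quasi-projective over $\CC$, and all germs are algebraic. A \emph{contraction} is a projective morphism $f:X\to Z$ with $f_*\OOO_X=\OOO_Z$. A \emph{divisor} means an integral Weil divisor. The \emph{index} of a $\QQ$-Cartier divisor $D$ at a point $P$ is the least $i>0$ such that $iD$ is Cartier at $P$. The index of $P$ is that of $K_X$. A \emph{crepant divisor} over $X$ is an exceptional prime divisor with $a(E,X)=0$. Smooth germs are counted as hypersurface germs.

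\begin{fact}\label{f:CM}
If $X$ is klt and $D$ is a $\QQ$-Cartier divisor, then $\OOO_X(D)$ is Cohen--Macaulay \cite[5.25]{KM}. Hence its derived dual with respect to $\omega_X$ is $\OOO_X(K_X-D)$.
\end{fact}

\begin{fact}\label{f:extract}
A canonical threefold has only finitely many non-Gorenstein points. A klt variety $X$ has only finitely many exceptional divisors with $a(E,X)\le0$. Any set of them is the set of exceptional divisors of a projective birational morphism $X'\to X$ with $X'$ $\QQ$-factorial \cite[1.4.3]{BCHM}. If $X$ is $\QQ$-factorial and the set consists of one divisor $E$, then $-E$ is ample over $X$.
\end{fact}

\begin{fact}\label{f:cover}
Let $V\to X$ be finite and \'etale in codimension one. If a divisor $E'$ over $V$ lies over $E$ with ramification index $e$, then $a(E',V)+1=e\,(a(E,X)+1)$ \cite[proof of 5.20]{KM}. In particular, $V$ is canonical if $X$ is.
\end{fact}

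\begin{fact}\label{f:term}
At a terminal threefold point every $\QQ$-Cartier divisor is linearly equivalent to a multiple of the canonical divisor \cite[5.1, 5.2]{Kaw88}. If the point has index $r$, then its index one cover is a hypersurface $\{\phi(x_1,\dots,x_4)=0\}$ with at most an isolated singularity. For $r>1$ the $\mumu_r$-weights of $(x_1,\dots,x_4;\phi)$ can be taken to be
\[
(b,-b,1,0;\,0)\ \text{ with } \gcd(b,r)=1,\qquad\text{or}\qquad (1,3,1,2;\,2)\ \text{ with } r=4
\]
(see \cite{Mori}, \cite[6.1]{Reid}). The second case is the type $\mathrm{cAx/4}$.
\end{fact}

\begin{fact}\label{f:Reid}
Let $h$ be a diagonal automorphism of $\CC^4$ of finite order with eigenvalues $e^{2\pi i\alpha_j}$, where $0<\alpha_j<1$. Let $V=\{\phi=0\}$ be a normal $h$-invariant germ on which $\langle h\rangle$ acts freely in codimension one. If $V/\langle h\rangle$ is canonical, then
\[
\alpha_1+\alpha_2+\alpha_3+\alpha_4\ge\alpha(\phi)+1,
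\]
where $\alpha(\phi)$ is the least $\alpha$-weight of a monomial of $\phi$ \cite[4.6]{Reid}.
\end{fact}

\begin{definition}\label{def:chart}
Let $X\ni P$ be a canonical threefold germ. A \emph{chart} of $X\ni P$ is a pair $(V,G)$, where $V\ni O$ is a normal Gorenstein germ and $G$ is a finite abelian group acting on it freely in codimension one, such that $V/G=X$. We denote by $\kappa:G\to\CC^*$ the character of a semi-invariant generator of $\omega_V$. The order of $\kappa$ is the index of $P$.
\end{definition}

\subsection{Construction}\label{constr}
By a \emph{lattice of divisors} on a canonical threefold $X$ we mean a free abelian group $\Lambda$ of finite rank with a homomorphism to the group of $\QQ$-Cartier divisors, together with an element $K\in\Lambda$ mapped to a canonical divisor. We use the same letter for an element and its image.

For $P\in X$ let $G_P\subset\Hom(\Lambda,\CC^*)$ be the finite group of characters that are trivial on all $D\in\Lambda$ which are Cartier at $P$. The usual covering construction gives a chart $(V_P,G_P)$ with
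\[
\OOO_{V_P}=\bigoplus\OOO_X(D),
\]
where $D$ runs through $\Lambda$ modulo the elements that are Cartier at $P$. We let $h\in G_P$ act on $\OOO_X(D)$ by $h(D)^{-1}$. Then $\kappa(h)=h(K)$. Analytically this chart depends only on the image of $\Lambda$ in the local class group. Every chart arises in this way, since the eigensheaves of $G$ in $\OOO_V$ are divisorial sheaves of finite order.

\subsection{Local terms}\label{def:rho}
Let $(V,G)$ be a chart and let $h\in G$ be such that $\kappa(h)\ne1$. Then $P$ is an isolated non-Gorenstein point. So three general sections of $\OOO_X(-K_X)$ form a system of parameters of $\OOO_{V,O}$, on which $h$ acts by $\kappa(h)$. These functions vanish on the fixed locus of $h$. Therefore $O$ is an isolated fixed point of $h$.

Let $w=(w_1,\dots,w_s)$ be any sequence of $h$-eigenfunctions whose common zero set is $\{O\}$, and let $\lambda_1,\dots,\lambda_s$ be their eigenvalues. Consider the alternating sum of the traces of $h$ on the Koszul homology of $w$. Adjoining to $w$ a function with eigenvalue $\lambda$ multiplies this sum by $1-\lambda$. Comparing $w$ with the above system of parameters, we see that there is a unique number $\tau(h)$ such that
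\begin{equation}\label{eq:tau}
\sum_i(-1)^i\tr\bigl(h\mid H_i(w;\OOO_{V,O})\bigr)=\tau(h)\prod_{j=1}^s(1-\lambda_j)
\end{equation}
for all such $w$. This is the local term of the Lefschetz formula (cf.\ \cite{BFQ}). Put
\[
\rho(h):=(1-\kappa(h))\,\tau(h).
\]
These numbers depend only on the analytic germ $V$ and its automorphism $h$. For the chart $(V_P,G_P)$ we denote them by $\tau_P(h)$ and $\rho_P(h)$.

\begin{lemma}\label{lem:hyp}
Assume that $V=\{\phi=0\}$ in a smooth four-dimensional germ with $G$-action and with semi-invariant coordinates $x_1,\dots,x_4$. Let $\phi$ be semi-invariant, let $\kappa(h)\ne1$, and let $\lambda_0,\lambda_1,\dots,\lambda_4$ be the eigenvalues of $h$ on $\phi,x_1,\dots,x_4$.
\begin{enumerate}
\item If $\lambda_i\ne1$ for $i=1,\dots,4$, then $\tau(h)=(1-\lambda_0)\prod_{i=1}^4(1-\lambda_i)^{-1}$.
\item Otherwise $\lambda_j=1$ for exactly one $j\ge1$, and $\tau(h)=k\prod_{i\ne 0,j}(1-\lambda_i)^{-1}$, where $k<\infty$ is the order of vanishing of $\phi$ on the $x_j$-axis.
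\end{enumerate}
In both cases $\rho(h)\neq0$.
\end{lemma}

\begin{proof}
In the first case apply \eqref{eq:tau} to $(x_1,\dots,x_4)$. Only $H_0$ and $H_1$ are non-zero. They are one-dimensional, with eigenvalues $1$ and $\lambda_0$. In the second case the fixed locus of $h$ in the ambient germ meets $V$ only at $O$, so it is a coordinate axis that is not contained in $V$. Then apply \eqref{eq:tau} to the other three coordinates.

It remains to show that $\lambda_0\ne1$ in the first case. Assume that $\lambda_0=1$ and use the notation of~\ref{f:Reid}. The quotient $V/\langle h\rangle$ is canonical by~\ref{f:cover}, and $\alpha(\phi)$ is a positive integer. Hence $\sum\alpha_i\ge2$. The same argument for $h^{-1}$ gives $\sum(1-\alpha_i)\ge2$. Thus $\sum\alpha_i=2$ and $\kappa(h)=\lambda_1\lambda_2\lambda_3\lambda_4/\lambda_0=1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:term}
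Let $V$ be the index one cover of a terminal point of index $r>1$, with Galois group $G$. Then there is $b$ coprime to $r$ such that
\[
\rho(h)=\frac{k(h)}{|1-\kappa(h)^b|^2},\qquad k(h)\in\ZZ_{>0},
\]
for all $h\ne1$. If the point is not of type $\mathrm{cAx/4}$, then $k(h)$ is the order of $\phi$ on the $x_4$-axis. If it is of type $\mathrm{cAx/4}$, then $k(h)=1$ for $h$ of order $4$.
\end{corollary}

\begin{proof}
Substitute the weights of~\ref{f:term} in Lemma~\ref{lem:hyp}.
\end{proof}

\section{Positivity of the local terms}\label{sect:local}
In this section we prove the following more precise form of Theorem~\ref{thm:points}.

\begin{theorem}\label{thm:local}
Let $(V,G)$ be a chart of a canonical threefold singularity $X\ni P$ of index $I>1$. Put $n:=|G|/I$.
\begin{enumerate}
\item\label{loc:1} The number $\rho(h)$ is real and non-negative for all $h\in G$ with $\kappa(h)\ne1$.
\item\label{loc:2} Assume that $V$ is a hypersurface germ. Then $X$ has a crepant terminal model with at least $n$ points of index $I$ over $P$. Moreover, there are integers $b_1,\dots,b_n$ coprime to $I$ such that for all $\varepsilon\in\mumu_I\setminus\{1\}$
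\begin{equation}\label{eq:local}
\frac1n\sum_{\kappa(h)=\varepsilon}\rho(h)\ \ge\ \sum_{i=1}^n\frac1{|1-\varepsilon^{b_i}|^2}.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{}\label{def:c}
Let $P$ be any point of a canonical threefold $X$, let $\varepsilon\neq1$ be a root of unity, and let $D$ be a $\QQ$-Cartier divisor. Choose a lattice of divisors containing $D$ and put
\[
c_P^\varepsilon(D):=\frac1{|G_P|}\sum_{h\in G_P,\ h(K)=\varepsilon}\rho_P(h)\,h(D).
\]
This is zero if $P$ is Gorenstein. Otherwise shrink $X$ and choose sections $u=(u_1,u_2,u_3)$ of $\OOO_X(-K)$ whose divisors meet only at $P$. Let $\KKK(u;D)$ be the Koszul complex of~\ref{app:not}. By Proposition~\ref{prop:loc}, the coefficient of $\varepsilon^l$ in the quasi-polynomial
\[
l\longmapsto\chi\bigl(\KKK(u;D+lK)\bigr)
\]
equals $(1-\varepsilon)^2c_P^\varepsilon(D)$. In particular, $c_P^\varepsilon(D)$ does not depend on the lattice.

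\begin{lemma}\label{lem:window}
Let $\pi:X'\to X$ be a crepant projective birational morphism of canonical threefolds. Assume that either $\pi$ is small and $E=0$, or $\pi$ has a unique exceptional prime divisor $E$ and $-E$ is $\pi$-ample. Let $D$ be a $\QQ$-Cartier divisor on $X$ and let $D'=\pi^*D+aE$ be an integral divisor with $|a|<1$. Then
\[
c_P^\varepsilon(D)=\sum_{P'\in\pi^{-1}(P)}c_{P'}^\varepsilon(D').
\]
\end{lemma}

\begin{proof}
We claim that $R\pi_*\OOO_{X'}(D')=\OOO_X(D)$. If $a\le0$, then $D'=\lfloor\pi^*D\rfloor$, so $\pi_*\OOO_{X'}(D')=\OOO_X(D)$. The higher direct images vanish by the Kawamata--Viehweg theorem \cite[1-2-5, 1-2-6]{KMM}, because $D'-K_{X'}$ is $\pi$-nef. If $a>0$, then the case just treated applies to
\[
K_{X'}-D'=\pi^*(K_X-D)-aE,
\]
and the claim follows from Grothendieck duality and~\ref{f:CM}.

If $P$ is Gorenstein, both sides of the assertion vanish. Otherwise take $u$ as in~\ref{def:c}. The $u_i$ are also sections of $\OOO_{X'}(-K_{X'})$, and their divisors on $X'$ intersect in $\pi^{-1}(P)$. The claim holds for each $D'+lK_{X'}$. Hence
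\[
R\pi_*\KKK(u;D'+lK_{X'})=\KKK(u;D+lK_X)\qquad\text{for all } l\in\ZZ.
\]
Take Euler characteristics and compute the coefficients of $\varepsilon^l$ by Proposition~\ref{prop:loc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $(V,G)=(V_P,G_P)$ for a lattice of divisors $\Lambda$. The group $G_0:=\ker\kappa$ has order $n$. Choose $D_1,\dots,D_n\in\Lambda$ such that the maps $h\mapsto h(D_i)$ are all the characters of $G_0$. For $\varepsilon\in\mumu_I\setminus\{1\}$ consider the matrix
\[
M^\varepsilon:=\bigl(c_P^\varepsilon(D_i-D_j)\bigr)_{1\le i,j\le n}.
\]
By definition,
\begin{equation}\label{eq:diag}
M^\varepsilon=\frac1{nI}\,U\cdot\operatorname{diag}\bigl(\rho(h)\bigr)\cdot\overline U^{\,t},\qquad U:=\bigl(h(D_i)\bigr)_{i,h},
\end{equation}
where $h$ runs through the coset $\kappa^{-1}(\varepsilon)$. Up to multiplication of its rows by roots of unity, $U$ is the character table of $G_0$. So $U$ is invertible.

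By~\ref{f:extract} there is a sequence of crepant morphisms
\[
Y=X_N\longrightarrow\cdots\longrightarrow X_1\longrightarrow X_0=X,
\]
where $Y$ is terminal, $X_1\to X_0$ is a small $\QQ$-factorialization, and each of the other morphisms extracts one divisor. Pull back each $D_i$ along this sequence, rounding down at every step. Let $D_i^Y$ be the result. At each step the fractional parts discarded from $D_i$ and from $D_j$ are multiples of the same exceptional divisor, with coefficients in $[0,1)$. Therefore Lemma~\ref{lem:window} applies to the difference, and
\[
c_P^\varepsilon(D_i-D_j)=\sum_Qc_Q^\varepsilon\bigl(D_i^Y-D_j^Y\bigr),
\]
where $Q$ runs through the non-Gorenstein points of $Y$ over $P$.

By~\ref{f:term} we have $D_i^Y\sim a_{i,Q}K_Y$ near $Q$ for some integer $a_{i,Q}$. Let $v_Q$ be the column vector with entries $\varepsilon^{a_{i,Q}}$. Then
\begin{equation}\label{eq:Gram}
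M^\varepsilon=\sum_Qc_Q^\varepsilon(0)\,v_Q\,\overline v_Q^{\,t}.
\end{equation}
The index $r_Q$ of $Q$ divides $I$. If $\varepsilon^{r_Q}\ne1$, then $c_Q^\varepsilon(0)=0$. If $\varepsilon^{r_Q}=1$, then by Corollary~\ref{cor:term} the number $c_Q^\varepsilon(0)$ is real and
\[
c_Q^\varepsilon(0)\ge\frac1{r_Q\,|1-\varepsilon^{b_Q}|^2},
\]
where $b_Q$ is coprime to $r_Q$ and does not depend on $\varepsilon$. Thus $M^\varepsilon$ is Hermitian and positive semi-definite. By \eqref{eq:diag} this proves \eqref{loc:1}.

Let $V$ be a hypersurface. Then $M^\varepsilon$ has rank $n$ by \eqref{eq:diag} and Lemma~\ref{lem:hyp}. Take $\varepsilon$ of order $I$. Only points with $r_Q=I$ contribute to \eqref{eq:Gram}, and each of them contributes a matrix of rank one. So there are at least $n$ such points. Now \eqref{eq:local} follows, for every $\varepsilon$, by comparing a diagonal entry in \eqref{eq:diag} and \eqref{eq:Gram}.
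\end{proof}

\section{An identity for multiple fibers}\label{sect:formula}
In Sect.~\ref{sect:proof} the main theorems will be reduced to the following situation.

\begin{setup}\label{setup}
Let $X$ be a projective $\QQ$-factorial canonical threefold and let $f:X\to Z$ be a contraction onto a curve whose general fiber $F$ is a rational surface. Let $f^*o=mS$ for a point $o\in Z$ and a divisor $S$, not necessarily prime. We assume that
\begin{enumerate}
\item $X$ is smooth outside $f^{-1}(o)$;
\item\label{s:nef} $K_X\cdot C\le0$ for every curve $C\subset\Sing(X)$;
\item\label{s:crep} $\mult_ES\notin\ZZ$ for every crepant divisor $E$ over $X$.
\end{enumerate}
We write $K=K_X$. For $P\in X$ let $(V_P,G_P)$ be the chart defined by the lattice $\ZZ K\oplus\ZZ S$.
\end{setup}

\begin{lemma}\label{lem:charts}
For every point $P\in X$ the following hold.
\begin{enumerate}
\item\label{ch:1} $V_P$ is terminal. In particular, it is a hypersurface germ.
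\item\label{ch:2} Near $P$ every divisor on $X$ is linearly equivalent to an element of $\ZZ K+\ZZ S$.
\item\label{ch:3} If $\kappa$ is injective on a subgroup $G'\subset G_P$, then $V_P/G'$ is terminal and $V_P$ is its index one cover.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\ref{f:cover} the germ $V_P$ is canonical, and a crepant divisor over it is unramified over a crepant divisor $E$ over $X$. The pull-back of $S$ to $V_P$ is Cartier, so $\mult_ES\in\ZZ$. This is excluded by~\ref{setup}\eqref{s:crep}, which proves \eqref{ch:1}.

By~\ref{f:term} the pull-back to $V_P$ of any divisor on $X$ is Cartier. It is $G_P$-invariant, so it has a semi-invariant local equation. This proves \eqref{ch:2}.

In \eqref{ch:3} the quotient is canonical by~\ref{f:cover}, and $V_P$ is its index one cover. A generator of the $|G'|$-th pluricanonical sheaf has neither a zero nor a pole along a crepant divisor. Hence the index one cover is unramified over such a divisor. By~\ref{f:cover} and \eqref{ch:1}, no such divisor exists.
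\end{proof}

\subsection{}\label{curves}
Let $C\subset\Sing(X)$ be an irreducible curve and let $e_C$ be the index of $S$ at its general point $P$. Then $K$ is Cartier at $P$, and $V_P$ is smooth because terminal threefold singularities are isolated. So $X$ has transversal singularities of type $\mathrm A_{e_C-1}$ along $C$, and $S$ generates their class group.

Let $H$ be a general very ample surface and let $D\sim aS$ at the general point of $C$. In the Riemann--Roch formula for $D|_H$ on the Du Val surface $H$, each point of $H\cap C$ contributes the correction term
\begin{equation}\label{eq:cC}
c_C(D)=\frac1{e_C}\sum_{\zeta^{e_C}=1,\ \zeta\ne1}\frac{\zeta^a-1}{|1-\zeta^{b_C}|^2},
\end{equation}
where $b_C$ is coprime to $e_C$ and depends only on $C$ \cite[\S\S8--9]{Reid}.

For $\zeta\in\mumu_m\setminus\{1\}$ put
\[
\sigma_P(\zeta):=\frac m{|G_P|}\sum_{\substack{h\in G_P\\ h(S)=\zeta,\ h(K)\ne1}}\rho_P(h),
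\qquad
\sigma_C(\zeta):=\frac m{e_C}\cdot\frac{-K\cdot C}{|1-\zeta^{b_C}|^2},
\]
with the convention that $\sigma_C(\zeta)=0$ if $\zeta^{e_C}\ne1$. All these numbers are non-negative, by Theorem~\ref{thm:local} and~\ref{setup}\eqref{s:nef}. Finally, put
\[
\chi(D):=\chi(X,\OOO_X(D)),\qquad\psi(D):=\chi(D)-\chi(D+K).
\]

\begin{lemma}\label{lem:coef}
Let $A$ be a divisor on $X$, and write $A\sim a_CS$ at the general point of each curve $C\subset\Sing(X)$. For $\zeta\in\mumu_m\setminus\{1\}$, the coefficient of $\zeta^j$ in the quasi-polynomial $j\mapsto\psi(A+jS)$ is
\[
\sum_P\frac1{|G_P|}\sum_{\substack{h\in G_P\\ h(S)=\zeta,\ h(K)\ne1}}\rho_P(h)\,h(A)
+\frac1m\sum_C\sigma_C(\zeta)\,\zeta^{a_C}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\ZZ K\oplus\ZZ S\oplus\ZZ A$. By Lemma~\ref{lem:charts}\eqref{ch:2} it defines the same charts $(V_P,G_P)$. We compute the components $\psi_h$ in the sense of~\ref{app:qp}. If $h(K)\ne1$, then Proposition~\ref{prop:loc} with $s=0$ gives
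\[
\psi_h=\sum_{P:\ h\in G_P}\frac{\rho_P(h)}{|G_P|}.
\]

Let $h(K)=1$ and $h\ne1$. Write $NK\sim H_1-H_2$, where $N>0$ and the $H_i$ are general very ample surfaces. Then
\[
\chi(D+NK)-\chi(D)=\chi\bigl(H_1,(D+NK)|_{H_1}\bigr)-\chi\bigl(H_2,D|_{H_2}\bigr).
\]
The right hand side is the sum of a polynomial in $D$ and $N\sum_C(K\cdot C)\,c_C(D)$. Hence $\chi_h(D+NK)-\chi_h(D)$ is the constant $N\sum_C(K\cdot C)(c_C)_h$. Since $\chi_h$ is a polynomial, it follows that $\psi_h=\sum_C(-K\cdot C)(c_C)_h$. It remains to sum $h(A)\psi_h$ over all $h$ with $h(S)=\zeta$ and to use \eqref{eq:cC}.
\end{proof}

\begin{proposition}\label{prop:one}
For every $\zeta\in\mumu_m\setminus\{1\}$ we have
\begin{equation}\label{eq:one}
\sum_P\sigma_P(\zeta)+\sum_C\sigma_C(\zeta)=1.
\end{equation}
In particular, every summand lies in $[0,1]$.
\end{proposition}

\begin{proof}
Let $t$ be a local parameter at $o$. Near $o$ make the base change $s^m=t$ and normalize. We get a contraction $f':X'\to Z'$ with
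\[
\OOO_{X'}=\bigoplus_{j=0}^{m-1}\OOO_X(jS)\,s^j.
\]
The cover $X'\to X$ is \'etale in codimension one, so $X'$ is canonical and has rational singularities. The sheaves $R^if'_*\omega_{X'}$ are torsion free \cite[2.1]{Kol}, hence locally free. By duality so are the $R^if'_*\OOO_{X'}$. The latter vanish for $i>0$ because $F$ is rational. The same argument applies to $f$ away from $o$.

Thus $R^if_*\OOO_X(jS)=0$ for all $i>0$ and $j\in\ZZ$. Moreover, $f_*\OOO_X(jS)=\OOO_Z(\lfloor j/m\rfloor o)$. Hence $\chi(jS)=\chi(\OOO_X)+\lfloor j/m\rfloor$. By Serre duality and~\ref{f:CM},
\[
\psi(jS)=\chi(jS)+\chi(-jS)=2\chi(\OOO_X)-1+\frac1m\sum_{\zeta\in\mumu_m}\zeta^j.
\]
Compare this with Lemma~\ref{lem:coef} for $A=0$.
\end{proof}

\section{Case \texorpdfstring{$m\ge7$}{m>=7}}\label{sect:7}
Throughout this section we are in Setup~\ref{setup}, and $m\ge7$.

\begin{theorem}\label{thm:7}
We have $m=8$ or $9$. If $p$ is the prime dividing $m$, then $K_F\cdot A|_F\equiv0\bmod p$ for every divisor $A$ on $X$.
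\end{theorem}

We first show that, for $\zeta$ of order $m$, the whole sum \eqref{eq:one} comes from one point.

\begin{lemma}\label{lem:exists}
There is a non-Gorenstein point of $X$ at which $S$ has index $m$.
\end{lemma}

\begin{proof}
Suppose that there is none. Then $\sigma_P(\zeta)=0$ for all $P$ and all $\zeta$ of order $m$. By \eqref{eq:one} there is a curve $C\subset\Sing(X)$ with $e_C=m$ and $K\cdot C<0$. The divisor $S$ has index $m$ at every point of $C$. So $K$ is Cartier along $C$, and $-K\cdot C\ge1$. Choose $\zeta$ with $\zeta^{b_C}=e^{2\pi i/m}$. Then $\sigma_C(\zeta)\ge|1-e^{2\pi i/m}|^{-2}>1$, a contradiction.
\end{proof}

\subsection{Notation}\label{not:7}
Let $P$ be any point as in Lemma~\ref{lem:exists}, let $I>1$ be its index, and let $(V,G):=(V_P,G_P)$. Put
\[
G_0:=\{h\mid h(K)=1\},\quad G_1:=\{h\mid h(S)=1\},\quad n:=|G_0|,\quad r:=|G_1|.
\]
Then $G/G_0\simeq\mumu_I$, $G/G_1\simeq\mumu_m$, and $G_0\cap G_1=\{1\}$. Hence $\kappa(G_1)=\mumu_r$, and
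\[
I=rd,\qquad m=nd,\qquad\text{where } d:=[G:G_0G_1].
\]
The factor $m/|G|$ in the definition of $\sigma_P$ equals $1/r$.

\begin{lemma}[Case $d>1$]\label{lem:d2}
If $d>1$, then $r=1$ and $(d,n)=(2,4)$, $(4,2)$ or $(3,3)$. Moreover, $\sigma_P(\zeta)=1$ for all $\zeta$ of order $m$.
\end{lemma}

\begin{proof}
Let $\eta$ be a primitive $d$-th root of unity. The set $\{h\in G\mid\kappa(h)^r=\eta\}$ is a coset of $G_0G_1$ and does not meet $G_0\cup G_1$. It is the preimage, under $h\mapsto h(S)$, of a set $\Theta_\eta\subset\mumu_m\setminus\{1\}$ with $n$ elements. We use \eqref{eq:one}, \eqref{eq:local}, and the elementary identity $\sum_{\varepsilon^r=\eta}|1-\varepsilon|^{-2}=r^2|1-\eta|^{-2}$. They give
\begin{equation}\label{eq:eta}
1\ \ge\ \frac1n\sum_{\zeta\in\Theta_\eta}\sigma_P(\zeta)
=\frac1r\sum_{\varepsilon^r=\eta}\ \frac1n\sum_{\kappa(h)=\varepsilon}\rho(h)
\ \ge\ r\sum_{i=1}^n\frac1{|1-\eta^{b_i}|^2}.
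\end{equation}
Taking $\eta^{b_1}=e^{2\pi i/d}$, we get $d\le6$. For $d=2,3,4,5,6$ the average of $|1-\eta|^{-2}$ over the primitive $d$-th roots of unity is $\frac14,\frac13,\frac12,\frac12,1$, respectively. So averaging \eqref{eq:eta} over $\eta$ gives $rn\le4,3,2,2,1$, respectively. Since $nd\ge7$, we have $r=1$ and
\[
(d,n)\in\{(2,4),\ (3,3),\ (4,2),\ (5,2)\}.
\]
In each of these cases the averaged inequality is an equality. Hence $\sigma_P=1$ on $\bigcup_\eta\Theta_\eta$. This set contains all the elements of order $m$.

Suppose that $(d,n)=(5,2)$. Then $G\simeq\mumu_{10}$. Let $h\in G$ have order $5$. Then $\kappa(h)$ has order $5$ too, so $\rho(h)=\sigma_P(h(S))=1$. On the other hand, $V/\langle h\rangle$ is terminal of index $5$ by Lemma~\ref{lem:charts}\eqref{ch:3}. So $\rho(h)=2k/(5\pm\sqrt5)$ for a positive integer $k$ by Corollary~\ref{cor:term}. This number is irrational, a contradiction.
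\end{proof}

If $d=1$, then $G=G_0\times G_1$, $I=r$, and $m=n$. The elements of $G_1$ now enter the sums \eqref{eq:local} but not the identity \eqref{eq:one}. We control their contribution by a deformation.

\begin{lemma}[Deformation at $P$]\label{lem:def}
Let $d=1$. Let $J$ be the sum of $|1-\varepsilon|^{-2}$ over the primitive $r$-th roots of unity. Let $R$ be the sum of $\rho(h)$ over all $h\in G\setminus G_1$ such that $\kappa(h)$ has order $r$. Then $R\ge n(n-1)J$.
\end{lemma}

\begin{proof}
Write $V=\{\phi=0\}$ as in Lemma~\ref{lem:hyp}. If $V$ is smooth, we take $\phi=x_4$ to be $G$-invariant. By Lemma~\ref{lem:charts}\eqref{ch:3} we may number the coordinates so that the $G_1$-weights are as in~\ref{f:term}. By Corollary~\ref{cor:term}, the sum of $\rho(h)$ over the generators of $G_1$ is $kJ$. Here $k=1$ if $V/G_1$ is of type $\mathrm{cAx/4}$, and otherwise $k$ is the order of $\phi$ on the $x_4$-axis. Summing \eqref{eq:local} over the primitive $\varepsilon$, we obtain
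\begin{equation}\label{eq:R}
R\ge(n^2-k)J.
\end{equation}
This proves the lemma if $k\le n$.

Let $k>n$. Then $x_4$ is $G_1$-invariant, so $x_4^n$ is $G$-invariant. The functions $\phi$ and $x_4^k$ have the same character. Take $k'\equiv k\bmod n$ with $1\le k'\le n$. Then $G$ acts on
\[
V_c:=\{\phi+cx_4^{k'}=0\}\ni O,\qquad c\in\CC,
\]
with the same character $\kappa$. For general $c$, by semicontinuity, the germ $V_c$ has at most an isolated singularity and the action is free in codimension one. Small deformations of canonical singularities are canonical \cite{Kaw99}, so $V_c/G$ is canonical. Thus $(V_c,G)$ is a chart.

By Lemma~\ref{lem:hyp}, passing from $V$ to $V_c$ multiplies $\rho(h)$ by $k'/k$ if $h$ fixes $x_4$, and does not change it otherwise. Hence the corresponding sum $R_c$ satisfies $R_c\le R$, and the generators of $G_1$ now contribute $k'J$. Applying \eqref{eq:local} to $(V_c,G)$, we get
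\[
R\ge R_c\ge(n^2-k')J\ge n(n-1)J.\qedhere
\]
\end{proof}

\begin{lemma}[Case $d=1$]\label{lem:d1}
If $d=1$, then $I=r=2$ and $m=7$ or $8$. Moreover, $\sigma_P(\zeta)=1$ for all $\zeta\in\mumu_m\setminus\{1\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:one} and Lemma~\ref{lem:def},
\begin{equation}\label{eq:d1}
m-1\ \ge\ \sum_{\zeta\ne1}\sigma_P(\zeta)\ \ge\ \frac Rr\ \ge\ \frac{m(m-1)J}r.
\end{equation}
So $m\le r/J$. If $r\ge3$, then $J\ge2|1-e^{2\pi i/r}|^{-2}\ge r^2/2\pi^2$. This gives $m\le2\pi^2/3<7$, contrary to our assumption. Thus $r=2$, $J=1/4$, and $m\le8$. For $m=8$ all the inequalities in \eqref{eq:d1} are equalities, and we are done.

Let $m=7$. Sum \eqref{eq:one} over all $\zeta\ne1$. The total is $6$, and $P$ contributes at least $21/4$. Let $P'$ be any non-Gorenstein point at which $S$ is not Cartier. Then $S$ has index $7$ at $P'$, and $d=1$ there by Lemma~\ref{lem:d2}. So $P'$ also contributes at least $21/4$. Hence $P'=P$.

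It follows that $2K$ is Cartier along every curve $C$ with $e_C=7$. Since $\sum_{\zeta\ne1}|1-\zeta|^{-2}=4$, such a curve contributes the integer $-4K\cdot C$. This integer lies in $[0,3/4]$, so it is zero. Thus only $P$ contributes to \eqref{eq:one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:7}]
By Lemmas~\ref{lem:d2} and~\ref{lem:d1} we have $m\in\{7,8,9\}$. So $m$ is a power of a prime $p$.

First let $A$ be a divisor that is Cartier at $P$. Put $a:=K_F\cdot A|_F$ and
\[
\delta(j):=\psi(A+jS)-\psi(jS)\in\ZZ.
\]
For any divisor $D$, the Riemann--Roch formula on $F$ gives
\[
\psi(D+mS)-\psi(D)=\chi(F,D|_F)-\chi(F,D|_F+K_F)=-K_F\cdot D|_F.
\]
Hence the function $\delta(j)+aj/m$ has period $m$.

Suppose that $\sigma_P(\zeta)=1$ for some $\zeta\neq1$. Then all the other summands of \eqref{eq:one} vanish. By Theorem~\ref{thm:local}\eqref{loc:1}, so does each individual term $\rho_{P'}(h)$ with $P'\ne P$ and $h(S)=\zeta$. Since $h(A)=1$ for $h\in G_P$, Lemma~\ref{lem:coef} shows that $\zeta^j$ does not occur in $\delta(j)$. We apply this in the two cases.

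If $d>1$, then no $\zeta$ of order $m$ occurs. So $\delta(j)+aj/m$ has period $m/p$, and
\[
a/p=\delta(0)-\delta(m/p)\in\ZZ.
\]
Here $r=1$, so $S$ generates the local class group at $P$ by Lemma~\ref{lem:charts}\eqref{ch:2}. Thus any divisor becomes Cartier at $P$ after adding a multiple of $S$. This does not change its restriction to $F$.

If $d=1$, then no $\zeta\ne1$ occurs. So $\delta(j)+aj/m$ is constant, and $m$ divides $a$. Here $I=2$, so twice any divisor becomes Cartier at $P$ after adding a multiple of $S$. Thus $m$ divides $2K_F\cdot A|_F$ for every $A$, where $m=7$ or $8$.

In both cases $p$ divides $K_F\cdot A|_F$ for every divisor $A$ on $X$.

It remains to exclude $p=7$. The generic fiber of $f$ is a smooth geometrically rational surface over $\CC(Z)$. It has a birational morphism onto a surface $T$ which is either a conic bundle over a curve of genus $0$ or a del Pezzo surface of Picard number one \cite{Isk}. In the first case let $A$ be the closure in $X$ of the pull-back of the fiber over a point of degree at most $2$. Then $K_F\cdot A|_F=-2$ or $-4$. In the second case let $A$ be the closure of the pull-back of $K_T$. Then $K_F\cdot A|_F=K_T^2\in\{1,\dots,9\}$. Here $K_T^2\ne7$, because a del Pezzo surface of degree $7$ contains a Galois-invariant $(-1)$-curve. So in both cases $K_F\cdot A|_F$ is not divisible by $7$.
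\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:pairs}}\label{sect:proof}
We begin with Theorem~\ref{thm:pairs}. Let $S_0$ be a component of $f^*\Gamma$ dominating $\Gamma$, and let $m$ be its multiplicity.

\subsection{}\label{red:curve}
Shrink $Z$ so that $Z$ and $\Gamma$ are smooth and all the components of $f^*\Gamma$ on a log resolution $\tilde X$ of $(X,B+f^*\Gamma)$ dominate $\Gamma$. Let $K_{\tilde X}+\tilde B$ be the pull-back of $K_X+B$, and let $\tilde\Gamma$ be the reduced preimage of $\Gamma$. Our assumptions on discrepancies are equivalent to the condition that all the coefficients of $\tilde B+\tilde\Gamma$ are at most $1$.

This condition and the multiplicities are preserved by taking the preimage of a general hyperplane section of $Z$. So we may assume that $Z$ is a curve and $\Gamma=o$ is a point. The same condition shows that $(X,B+\epsilon f^*o)$ is log canonical for $0<\epsilon\ll1$.

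\subsection{}\label{red:term}
Replace $(X,B)$ by a crepant $\QQ$-factorial dlt model. Then extract all the exceptional divisors with $a(E,X)\le0$ (see~\ref{f:extract}). The crepant pull-back of $B$ remains effective, and $X$ becomes $\QQ$-factorial and terminal. After shrinking $Z$, the threefold $X$ is smooth outside $f^{-1}(o)$.

\subsection{}
Let $\Phi$ be the sum of the components of $f^{-1}(o)$ other than $S_0$. Run the minimal model program over $Z$ for the log canonical threefold pair $(X,B+\epsilon\Phi)$. It exists and terminates by \cite{Sho}.

Since $K_X+B+\epsilon\Phi\equiv\epsilon\Phi$ over $Z$, every contracted curve lies in $\Phi$. So $S_0$ is not contracted, and nothing changes outside $f^{-1}(o)$. At the end the transform of $\Phi$ is nef over $Z$. It is effective and its support is a proper subset of the fiber, so it is zero. Thus on the new model $f^*o=mS_0$.

All the steps are $(K_X+B)$-trivial, so they preserve the discrepancies of $(X,B)$. Hence $a(E,X)\ge a(E,X,B)\ge0$ for all $E$ over $o$. Therefore the new model $X$ is canonical.

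\subsection{}
Now extract all the crepant divisors $E$ with $\mult_ES_0\in\ZZ$, and let $S$ be the pull-back of $S_0$. Then $S$ is integral, $f^*o=mS$, and~\ref{setup}\eqref{s:crep} holds. The crepant pull-back of $B$ is again effective.

Any curve $C\subset\Sing(X)$ is the center of a crepant divisor $E$. Since $a(E,X,B)\ge0$, we have $C\not\subset\Supp B$. Hence $-K_X\cdot C=B\cdot C\ge0$, which is~\ref{setup}\eqref{s:nef}.

Finally, compactify $X\to Z$ and resolve the singularities in the added fibers. We arrive at Setup~\ref{setup}. By Theorem~\ref{thm:7}, either $m\le6$ or $m\in\{8,9\}$. This proves Theorem~\ref{thm:pairs}.

\subsection{}
Let $f$ be as in Corollary~\ref{cor:main}. We may assume that $Z$ is affine. The general fiber is a weak del Pezzo surface with Du Val singularities, so it is rational. For some $N\ge2$ the system $|-NK_X|$ is free. Let $B$ be $1/N$ times its general member. Then $(X,B)$ is klt and satisfies the assumptions of Theorem~\ref{thm:pairs} for a given $\Gamma$. This gives the restrictions on $m$ in Corollary~\ref{cor:main} and Theorem~\ref{thm:main}.

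In this situation the modifications of~\ref{red:term} can be taken to be crepant for $K_X$, so $K_F^2$ does not change. The restrictions on the degree follow from Theorem~\ref{thm:7} with $A=K_X$. The existence assertions are proved in the next section.

\begin{remark}
Apart from the exclusion of $m=7$, the rationality of $F$ was used only through $H^1(\OOO_F)=H^2(\OOO_F)=0$. So the bound $m\le9$ in Theorem~\ref{thm:pairs} holds whenever a resolution of the general fiber has $p_g=q=0$, for example for fibrations in Enriques surfaces.
\end{remark}

\section{Examples}\label{sect:ex}
\subsection{Construction}
Let $T$ be $\PP^2$ or $\PP(1,1,2)$ with a faithful diagonal action of $\mumu_m$, and let $\mumu_m$ act on $\CC$ with weight $1$. The action on $\CC\times T$ is free in codimension one. Hence
\[
f:X=(\CC\times T)/\mumu_m\longrightarrow\CC/\mumu_m
\]
has an irreducible central fiber of multiplicity $m$. The threefold $X$ is $\QQ$-factorial, $-K_X$ is $f$-ample, and the relative Picard number is one.

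Since $X$ is toric, it is enough to check that it is canonical at its three torus-fixed points. By the Reid--Tai criterion \cite[4.11]{Reid}, a singularity $\frac1m(a_1,a_2,a_3)$ is canonical if and only if the sum of the residues of $ka_1$, $ka_2$, $ka_3$ modulo $m$ is at least $m$ for all $0<k<m$. This holds if two of the weights are opposite and coprime to $m$. Quotients by finite subgroups of $\mathrm{SL}_3(\CC)$ are also canonical.

\begin{example}[case $1^{\mathrm o}$]\label{ex:56}
Let $T=\PP^2$. For $m=5$ and weights $(0,2,4)$ the three points are
\[
\textstyle\frac15(1,2,4),\qquad\frac15(1,3,2),\qquad\frac15(1,1,3).
\]
For $m=6$ and weights $(0,2,3)$ they are
\[
\textstyle\frac16(1,2,3),\qquad\frac16(1,4,1),\qquad\frac16(1,3,5).
\]
All of them are canonical. For terminal examples see \cite{MP09}.
\end{example}

\begin{example}[case $2^{\mathrm o}$]\label{ex:8}
Let $T=\PP(1,1,2)$ and $m=8$, with weights $(0,5,6)$. The two smooth fixed points of $T$ give $\frac18(1,5,6)$ and $\frac18(1,3,4)$. The vertex gives the quotient by the subgroup of $\mathrm{SL}_3(\CC)$ generated by $\frac18(1,5,2)$ and $\frac12(0,1,1)$. For $\frac18(1,5,6)$ the sums of residues are $12,8,12,8,12,16,12$. So $X$ is canonical. The point $\frac18(1,5,6)$ has $(d,n)=(2,4)$ in the notation of~\ref{not:7}.
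\end{example}

\begin{example}[case $3^{\mathrm o}$]\label{ex:9}
Let $T=\PP^2$ and $m=9$, with weights $(0,2,6)$. The three points are
\[
\textstyle\frac19(1,2,6),\qquad\frac19(1,7,4),\qquad\frac19(1,3,5).
\]
The first and the third are Gorenstein. For the second the sums of residues are $12$, $15$, $9$, $12$, $15$, $18$, $12$, $15$. So $X$ is canonical, and the second point has $(d,n)=(3,3)$.

On a crepant terminal model of $X$ the anticanonical divisor is relatively nef and big, and the central fiber has a component of multiplicity $9$. Thus for such terminal fibrations the bound of \cite{MP09} on $\gcd(m_i)$ does not hold for the individual $m_i$.
\end{example}

\subsection{}\label{ex:small}
By~\ref{f:cover}, replacing $\mumu_m$ by a subgroup in these examples again gives a canonical threefold. This yields $m=1,2,3,4$ and completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

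\appendix
\section{A localization formula}\label{sect:app}
The result below is a form of the Lefschetz--Riemann--Roch theorem for isolated fixed points (cf.\ \cite{BFQ} and \cite[\S8]{Reid}). Our charts exist only locally, so we give a direct proof.

\subsection{}\label{app:qp}
Let $\Lambda$ be a free abelian group of finite rank. A function $\varphi:\Lambda\to\CC$ is a \emph{quasi-polynomial} if it is polynomial on each coset of some subgroup of finite index. Such a function has a unique expression as a finite sum
\[
\varphi(D)=\sum_hh(D)\,\varphi_h(D),
\]
where the $h$ are characters of $\Lambda$ of finite order and the $\varphi_h$ are polynomials. Only characters that are trivial on the subgroup occur.

\subsection{}\label{app:not}
Let $X$ be a canonical threefold with a lattice of divisors $\Lambda\ni K$. Let $u=(u_1,\dots,u_s)$, $s\ge0$, be non-zero sections of $\OOO_X(-K)$. Assume that the intersection $W$ of the supports of their divisors is projective. For $s=0$ we put $W=X$.

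For $D\in\Lambda$ let $\KKK(u;D)$ be the Koszul complex
\[
0\longrightarrow\OOO_X(D+sK)\longrightarrow\cdots\longrightarrow\OOO_X(D+K)^{\oplus s}\longrightarrow\OOO_X(D)\longrightarrow0.
\]
Its homology sheaves are supported on $W$. So its Euler characteristic $\varphi(D):=\chi(\KKK(u;D))$ is defined. If $L$ is Cartier, then $\KKK(u;D+L)=\KKK(u;D)\otimes\OOO_X(L)$. By Snapper's theorem, $\varphi$ is therefore polynomial on each coset of the subgroup of Cartier divisors in $\Lambda$.

\begin{proposition}\label{prop:loc}
Let $h$ be a character of $\Lambda$ with $h(K)\ne1$. Then $\varphi_h$ is constant, and
\[
\varphi_h=(1-h(K))^s\sum_{P\in X:\ h\in G_P}\frac{\tau_P(h)}{|G_P|}.
\]
\end{proposition}

The sum is finite, since only non-Gorenstein points occur in it.

\begin{proof}
Choose a Cartier divisor $L$ such that $\OOO_X(L-K)$ is globally generated. Replace $\Lambda$ by $\Lambda\oplus\ZZ L$ and extend $h$ by $h(L)=1$. No other extension of $h$ occurs in $\varphi$.

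Let $w=(w_1,w_2,w_3)$ be general sections of $\OOO_X(L-K)$. This sheaf is invertible outside a finite set, so the divisors of the $w_i$ meet in a finite set $\Sigma$. The set $\Sigma$ contains all the non-Gorenstein points. Form the Koszul complex $\KKK(u,w;D)$ of all $s+3$ sections. Then
\[
\chi(\KKK(u,w;D))=(\Delta^3\varphi)(D),\qquad\text{where}\quad(\Delta\varphi)(D):=\varphi(D)-\varphi(D+K-L).
\]

The homology of this complex is supported on $\Sigma$. At a point $P\in\Sigma$ the complex is the summand of the Koszul complex of $(u,w)$ on $\OOO_{V_P}$ on which each $g\in G_P$ acts by $g(D)^{-1}$. Therefore
\[
(\Delta^3\varphi)(D)=\sum_{P\in\Sigma}\frac1{|G_P|}\sum_{g\in G_P}g(D)\sum_i(-1)^i\tr\bigl(g\mid H_i(u,w;\OOO_{V_P})\bigr).
\]
If $h\in G_P$, then $h$ acts on every $u_i$ and $w_j$ by $h(K)$. So \eqref{eq:tau} gives
\[
(\Delta^3\varphi)_h=(1-h(K))^{s+3}\sum_{P:\ h\in G_P}\frac{\tau_P(h)}{|G_P|}.
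\]
On $h$-components the operator $\Delta$ acts by $q(D)\mapsto q(D)-h(K)\,q(D+K-L)$. This map preserves the degree of a polynomial $q$ and multiplies its leading form by $1-h(K)\ne0$. Hence $\varphi_h$ is the asserted constant.
\end{proof}

\end{document}
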